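\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{A short proof that hyperspherical radius\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Brady, Guth and Manin that
  approximating hyperspherical radius within an almost-polynomial factor is
  $\NP$-hard, both for surfaces and for spheres of dimension at least three.
  The hard instances are boundaries of explicit unions of unit cubes.
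\end{abstract}

\section{Introduction}

How small can the Lipschitz constant of a map from a given manifold to the sphere
be, if the degree is not allowed to vanish?  Brady, Guth and Manin \cite{BGM}
showed that even a very rough answer is hard to compute.  The purpose of this
paper is to prove their theorem by an elementary construction.

The input is a triangulation $\Sigma$ of a closed oriented $n$-manifold, with the
path metric in which all simplices are regular with edges of length $1$.  Write
$L_1(\Sigma)$ for the infimum of $\Lip f$ over maps $f$ of degree $1$ from
$\Sigma$ to the unit sphere $S^n$, and $L_{\neq 0}(\Sigma)$ for the infimum over
maps of non-zero degree.

\begin{thm}[Brady--Guth--Manin] \label{thm:main}
  For every $n \geq 2$ there is a $c>0$ such that approximating either
  $L_{\neq 0}(\Sigma)$ or $L_1(\Sigma)$ within a factor of $N^{c/\log\log N}$,
  where $N=\vol\Sigma$, is $\NP$-hard.  Here $\Sigma$ ranges over triangulated
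  surfaces if $n=2$ and over triangulations of $S^n$ if $n \geq 3$.
\end{thm}

The one substantial result we quote is Dinur's theorem on shortest vectors in
lattices \cite{Dinur}, which is also the starting point of \cite{BGM}.  We need
only its statement, whereas \cite{BGM} uses a refinement extracted from its
proof.  So we can substitute the recent improvement by Hair and Sahai \cite{HS}
and get the following with no further work.

\begin{thm} \label{thm:poly}
  Theorem \ref{thm:main} remains true with the factor $N^c$ in place of
  $N^{c/\log\log N}$.
\end{thm}

Both invariants always lie between constant multiples of $N^{-1/n}$ and $1$, so
only the exponent can be improved.  Our examples are made of faces of the integer
grid in $\RR^{n+1}$.  In particular, both theorems hold for triangulations whose
vertex degrees are bounded in terms of $n$.

\paragraph*{Background.}
The number $1/L_{\neq 0}(\Sigma)$ is the hyperspherical radius of $\Sigma$, an
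invariant which goes back to the work of Gromov and Lawson on scalar curvature
\cite{GrLa}.  Guth \cite{Guth} showed how to estimate it efficiently, up to a
constant factor, on a $2$-sphere.  This is why surfaces of high genus are needed
when $n=2$.

The proof in \cite{BGM} encodes a lattice in the cohomology of an
$(n+1)$-dimensional complex.  It uses obstruction theory, in the form of a
special case of Manin's shadowing principle \cite{Manin}, to compare Lipschitz
constants of maps on this complex with the comass norm.  It then replaces the
complex by a manifold with nearly the same metric.  For $n=2$ this is done by
adding thin tubes, as in \cite{Cas} and \cite[\S5]{Guth}.  For $n \geq 3$ it
requires an algorithmic version of a theorem of Ferry and Okun \cite{FO}, with
several rounds of surgery and subdivision.

We keep the general plan of \cite{BGM}: from a lattice to a complex to a
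manifold.  We also borrow two devices from \cite[\S5]{Guth} and \cite[\S5]{BGM},
namely using handles as shortcuts, and extending a map to the sphere by
interpolating between nearby values.  The construction below makes the comass,
the obstruction theory and the Ferry--Okun argument unnecessary.

\paragraph*{Idea of proof.}
We do the encoding in dimension one and then multiply by a cube.  Solutions of a
system of linear equations are the winding numbers of maps from a $2$-complex $Y$
to the circle, and a small solution gives a map with small Lipschitz constant by
an explicit formula.  Taking the product with an $(n-1)$-cube $B$ turns it into a
map $Y \times B \to S^n$ which is constant over $\partial B$.

Now take a closed walk $\gamma$ through all the edges of $Y$.  The manifold
$S^1 \times B$ maps to $Y \times B$ by $\gamma \times \id$, and we add handles so
that different visits of $\gamma$ to the same vertex are close to each other.
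This can be done so that the result is the product of a surface in $\RR^3$ with
an $(n-2)$-cube.  For $n \geq 3$, such a product sits inside an $n$-sphere in an
evident way, whatever the genus of the surface.  The rest of that sphere lies
over $\partial B$, where our map is constant, and all we need to know about it is
that its fibers over $\partial B$ have small diameter.  Thus we never have to
cancel the handles one at a time, and one argument covers all $n \geq 2$.

\paragraph*{Further questions.}
We make no attempt to optimize the exponent in Theorem \ref{thm:poly}.  Is it
$\NP$-hard to approximate $L_{\neq 0}$ within $N^c$ for every $c<1/n$?

\paragraph*{Organization.}
Section \ref{S:lattice} restates the shortest vector problem as a system of
equations with small coefficients.  Section \ref{S:complex} constructs $Y$,
Section \ref{S:manifold} constructs $\Sigma$, and Section \ref{S:proof} proves
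the two theorems.  Throughout, $C$ denotes a constant which depends only on $n$
and may change from line to line.

\section{Short vectors and linear equations} \label{S:lattice}

For a lattice $\Gamma \subset \ZZ^d$, let $\lambda(\Gamma)$ be the least
$\ell^\infty$ norm of a non-zero vector of $\Gamma$.  Here is the result we
quote.

\begin{thm}[Dinur \cite{Dinur}; Hair--Sahai \cite{HS}] \label{thm:svp}
  There is a polynomial-time algorithm which turns a $3$CNF formula of
  sufficiently large length $S$ into a basis of a lattice $\Gamma \subset \ZZ^d$
  and an integer $r \geq 1$, such that $\lambda(\Gamma) \leq r$ if the formula is
  satisfiable and $\lambda(\Gamma)>\Theta r$ if it is not.  For an absolute
  constant $c_0>0$, one can take $\Theta=S^{c_0/\log\log S}$ by \cite{Dinur}, and
  $\Theta=S^{c_0}$ by \cite[Thm.~1.1]{HS}.
\end{thm}

These papers express the gap in terms of the dimension of the lattice.  In both
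reductions the dimension lies between two positive powers of $S$, so the
difference only affects $c_0$.

The next lemma is a routine change of format.  Its first step is a variant of the
reduction from shortest to closest vectors in \cite{GMSS}.

\begin{lem} \label{lem:equations}
  Given a basis of $\Gamma \subset \ZZ^d$ and positive integers $r$ and $g$, one
  can compute, in time polynomial in $g$ and the length of the input, a system
  $Ax=0$ in unknowns $x_0,\ldots,x_m$, with coefficients in $\{0,\pm1,\pm2\}$,
  such that:
  \begin{enumerate}[(a)]
  \item If $\lambda(\Gamma) \leq r$, there is an integer solution with
    $\|x\|_\infty \leq 1$ and $x_0=1$.
  \item If $\lambda(\Gamma)>2gr$, every integer solution with
    $\|x\|_\infty \leq g$ has $x_0=0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We first allow large coefficients, written in binary.  Let
  $\mathbf b_1,\ldots,\mathbf b_k$ be the basis, and choose a prime $p$ with
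  $g<p \leq 2g$.  For each pair $(j,\rho)$ with $1 \leq j \leq k$ and $0<\rho<p$,
  write down the equations
  $$\mathbf v=z_1\mathbf b_1+\cdots+z_k\mathbf b_k, \qquad z_j=\rho t+pu,$$
  using a separate set of unknowns $\mathbf v,z_1,\ldots,z_k,t,u$ for each pair.
  Add an equation saying that $x_0$ is the sum of all the $t$'s.  Cramer's rule
  gives a bound $Z$, with polynomially many digits, on the coefficients of any
  lattice vector of norm at most $r$.  Replace each coordinate of $\mathbf v$ by
  a sum $\sum_{1 \leq 2^e \leq r} 2^e\xi_e$, and each $z_l$ and $u$ by a sum
  $\sum_{1 \leq 2^e \leq Z} 2^e\xi_e$, with new unknowns $\xi_e$ every time.

  A shortest non-zero vector is not in $p\Gamma$, so one of its coefficients
  $z_j$ has a non-zero residue $\rho$ mod $p$.  In case (a), use this vector in
  the equations for $(j,\rho)$, with $t=1$ and hence $|u| \leq |z_j|$.  Take the
  $\xi_e$ to be signed binary digits, and set the unknowns of all other pairs to
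  zero.  In case (b), each $\mathbf v$ has norm at most $2gr$, so
  $\mathbf v=0$ and all $z_l=0$.  Then $p$ divides $t$, so $t=0$.  Hence $x_0=0$.

  To make the coefficients small, we introduce carries.  Given an equation
  $\sum_{j=1}^h a_jx_j=0$, write $a_j=\sum_{0 \leq e<E}2^ea_{je}$ with
  $a_{je} \in \{0,\pm1\}$, and replace the equation by
  $$\sum_j a_{je}x_j+w_e=2w_{e+1} \qquad (0 \leq e<E).$$
  Here $w_0=w_E=0$, and every other $w_e$ stands for a sum of $h$ new unknowns.
  Adding these equations with weights $2^e$ recovers the old one, so (b) is
  preserved.  Conversely, a solution of the old equation in $\{0,\pm1\}$
  determines integers $w_e$ solving the new ones, and $|w_e| \leq h$ by induction
  on $e$.  So (a) is preserved too.
\end{proof}

\section{Linear equations and winding numbers} \label{S:complex}

Fix a system $Ax=0$ as in Lemma \ref{lem:equations}, with $A=(a_{ij})$, and an
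integer $R \geq 5$.  We take $Y$ to be a finely triangulated presentation complex
for this system.  All of its edges have length $1$.

\begin{lem} \label{lem:complex}
  In time polynomial in $R$ and the size of $A$, one can construct a connected
  simplicial $2$-complex $Y$, simple cycles $\alpha_0,\ldots,\alpha_m$ in $Y$
  with $R$ edges each, and a closed walk $\gamma$ traversing every edge of $Y$,
  such that:
  \begin{enumerate}[(a)]
  \item In $H_1(Y;\ZZ)$ we have $[\gamma]=[\alpha_0]$, and
    $\sum_j a_{ij}[\alpha_j]=0$ for every $i$.
  \item If $Ax=0$ has an integer solution with $\|x\|_\infty \leq 1$ and $x_0=1$,
    then there is a $(2/R)$-Lipschitz map $\phi:Y^{(1)} \to \RR/\ZZ$ with winding
    number $1$ along $\gamma$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Start with a wedge of $R$-gons $\alpha_0,\ldots,\alpha_m$ with common vertex
  $o$.  For each non-zero row of $A$, let $w$ be the closed walk
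  $\alpha_0^{a_{i0}}\cdots\alpha_m^{a_{im}}$, and let $\ell$ be its length.
  Divide $[0,\ell]^2$ into unit squares and cut each along a diagonal.  Label the
  vertex $(s,0)$ by the $s$th vertex of $w$, the other boundary vertices by $o$,
  and the interior vertices by distinct new vertices.  For each triangle, add to
  $Y$ the simplex spanned by its labels.  The labeling is then a simplicial map
  of the square to $Y$, which shows that $[w]=0$.  Let $\gamma$ be $\alpha_0$
  followed by a closed walk which crosses each edge of $Y$ once in each
  direction.  This proves (a).

  For (b), send the $s$th vertex of $\alpha_j$ to $sx_j/R \bmod 1$.  Along each
  $w$, these values lift to real numbers $\theta(0)=0,\ldots,\theta(\ell)$ with
  steps of size at most $1/R$, and $\theta(\ell)=\sum_j a_{ij}x_j=0$.  Send the
  vertex $(s,t)$ of the corresponding square to
  $$(1-t/\ell)\,\theta(s) \bmod 1.$$
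  This is consistent with the labels on the boundary.  Since
  $|\theta(s)| \leq \ell/R$, the values at adjacent vertices differ by at most
  $2/R<1/2$.  Extend over each edge along the shorter arc.  The winding number
  along $\gamma$ equals the one along $\alpha_0$, which is $x_0=1$.
\end{proof}

\section{Building the manifold} \label{S:manifold}

Let $v_0,v_1,\ldots,v_T=v_0$ be the successive vertices of $\gamma$.  Every
vertex of $Y$ occurs in this list, so we may identify the vertices with integers
between $1$ and $T$.  Put
$$\Lambda=2T+1, \qquad H=R\Lambda, \qquad I=[0,H], \qquad B=I^{n-1}.$$
We work in $\RR^{n+1}=\RR^2 \times \RR^{n-1}$ and call the last coordinates
$y_1,\ldots,y_{n-1}$.

Let $K \subset \RR^2$ be the comb
$$K=\bigl([0,\Lambda] \times [-1,0]\bigr) \cup
\bigcup_{i=0}^T\,[2i,2i+1] \times [0,\Lambda].$$
We use the circle $\partial K$ to parametrize $\gamma$.  For $1 \leq i \leq T$,
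the left side of the $i$th tooth, traversed upwards, maps linearly to the edge
from $v_{i-1}$ to $v_i$.  Elsewhere the map is locally constant.  Thus
$\gamma:\partial K \to Y^{(1)}$ is $(1/\Lambda)$-Lipschitz in the path metrics,
and it sends the tip of the $i$th tooth to $v_i$.

For each vertex $v$, the upside-down comb
$$K_v=\bigl([0,\Lambda] \times [\Lambda+1,\Lambda+2]\bigr) \cup
\bigcup_{i:\,v_i=v}[2i,2i+1] \times [\Lambda,\Lambda+1]$$
meets $K$ exactly in the tips which map to $v$; see Figure \ref{fig:comb}.  The
\emph{bridges with label $v$} are the solids
$$K_v \times [j\Lambda+2v-1,\,j\Lambda+2v] \subset \RR^3, \qquad j=0,\ldots,R-1.$$
The $y_1$-intervals occupied by the various bridges are pairwise disjoint and lie
in $[1,H-1]$.  Let $P \subset \RR^3$ be the union of $K \times I$ and all the
bridges.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.36]
    \foreach \d in {0,14} {
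      \begin{scope}[shift={(\d,0)}]
        \filldraw[fill=black!8] (0,-1)--(0,9)--(1,9)--(1,0)--(2,0)--(2,9)--(3,9)
          --(3,0)--(4,0)--(4,9)--(5,9)--(5,0)--(6,0)--(6,9)--(7,9)--(7,0)--(8,0)
          --(8,9)--(9,9)--(9,-1)--cycle;
        \foreach \x in {2,4,6,8} {\draw[very thick] (\x,0)--(\x,9);}
        \foreach \x/\lab in {0.5/1,2.5/2,4.5/3,6.5/2,8.5/1}
          {\node at (\x,8.3) {\scriptsize $\lab$};}
      \end{scope}
    }
    \begin{scope}[shift={(14,0)}]
      \filldraw[fill=black!35] (0,10)--(0,11)--(9,11)--(9,10)--(7,10)--(7,9)
        --(6,9)--(6,10)--(3,10)--(3,9)--(2,9)--(2,10)--cycle;
    \end{scope}
    \node at (4.5,-2.1) {$K$};
    \node at (18.5,-2.1) {$K \cup K_2$};
  \end{tikzpicture}
  \caption{Two slices of $P$ for the walk $1,2,3,2,1$.  The bold segments map to
    the edges of the walk.}
  \label{fig:comb}
\end{figure}

If $n=2$, set $\Sigma=\partial P$.  If $n \geq 3$, set
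$P'=P \times I^{n-3} \subset \RR^n$.  Let $Q \subset \RR^n$ be the smallest box
with integer corners that contains $P'$ in its interior, and set
$$\Sigma=\partial\Bigl((P' \times I) \cup (Q \times [-1,0])\Bigr).$$

\begin{lem} \label{lem:sphere}
  If $n=2$, then $\Sigma$ is a closed connected orientable surface.  If
  $n \geq 3$, then $\Sigma$ is a PL $n$-sphere.
\end{lem}
\begin{proof}
  The bridges are disjoint $3$-balls, each attached to the ball $K \times I$
  along disjoint boundary disks.  So $P$ is a handlebody, which settles the case
  $n=2$.  For $n \geq 3$, we obtain $\Sigma$ from the sphere
  $\partial(Q \times [-1,0])$ by replacing $P' \times \{0\}$ with
  $(\partial P' \times I) \cup (P' \times \{H\})$.  The latter is the manifold
  $P'$ with a collar attached, so it is PL homeomorphic to $P' \times \{0\}$
  relative to their common boundary.
\end{proof}

By construction, $\Sigma$ is a union of at most $C\Lambda^2H^{n-1}$ unit
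$n$-cubes of the integer grid, and we can list them in polynomial time.
Triangulate it by cutting each cube into $n!$ simplices in the standard way.  The
resulting equilateral metric is $C$-bilipschitz to the path metric induced from
$\RR^{n+1}$.  From now on we use the latter.

Let $\pi:\Sigma \to B$ be the projection to $\RR^{n-1}$ followed by the nearest
point retraction onto $B$.  Let $M$ be the closure of $\pi^{-1}(\inte B)$.  It is
a union of cubes of $\partial P \times I^{n-2}$.  Define $\psi:M \to Y^{(1)}$ to
be $\gamma$ on the part of $M$ in $\partial K \times B$, and to be the constant
$v$ on the part which comes from bridges with label $v$.  The two rules agree
where both apply, and $\psi$ is $(1/\Lambda)$-Lipschitz on each cube.  Finally,
the upper left corners of the teeth give $1$-Lipschitz sections of $\pi$,
$$\sigma_i:B \to \Sigma, \qquad \sigma_i(b)=(2i,\Lambda,b).$$

We call two points of $\Sigma$ \emph{close} if they are at distance at most
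$C\Lambda$.

\begin{lem} \label{lem:close}
  Let $b \in B$.
  \begin{enumerate}[(a)]
  \item If $v_i$ and $v_j$ are equal or adjacent, then $\sigma_i(b)$ and
    $\sigma_j(b)$ are close.
  \item If $q \in M$ and $\pi(q)=b$, then $q$ is close to $\sigma_i(b)$ for some
    $i$ such that $v_i$ is a vertex of the smallest simplex containing $\psi(q)$.
  \item If $b \in \partial B$, then any two points of $\pi^{-1}(b)$ are close.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (a) and (b) we move inside a single copy of $\partial P$ in
  $\partial P \times I^{n-2}$, so we may assume that $n=2$.  Note that
  $\partial P$ contains both end faces $K_v \times \{y_1\}$ of each bridge, and
  contains $\partial K \times \{y_1\}$ for every integer $y_1 \in I$.

  If $v_i=v_j$, travel at most $\Lambda$ along $\sigma_i$ to an end face of a
  bridge with this label, cross that face, and return along $\sigma_j$.  If
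  $j=i+1$, travel to an integer value of $y_1$, follow $\partial K$ down one
  tooth and up the next, and return.  Since $\gamma$ traverses every edge, three
  such moves suffice for (a).

  For (b), first change $y_1$ by less than $1$ to make it an integer.  If $q$ is
  on a bridge, cross its end face to some $\sigma_i$ with $v_i=\psi(q)$.
  Otherwise, follow $\partial K$ for a distance of at most $3\Lambda$ to the
  corner of a tooth whose tip maps to $\psi(q)$, or to an endpoint of the edge
  containing $\psi(q)$ in its interior.  Then return along $\sigma_i$ to
  $\sigma_i(b)$.

  For (c), if $n=2$ or $b_{n-1}>0$, then $\pi^{-1}(b)$ is a whole slice $K$ or
  $K \cup K_v$ of $P$, which has intrinsic diameter at most $C\Lambda$.
  Otherwise, $\pi^{-1}(b)$ is a subset of $\partial(Q \times [-1,0])$ of
  Euclidean diameter at most $C\Lambda$.  The bottom face $Q \times \{-1\}$ is
  convex, and it and the side faces lie in $\Sigma$.  So it is enough to show
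  that every point of $\Sigma$ in the top face is close to a side face.  Move to
  a vertex of a cube of $\Sigma$ containing the point.  Now $y_1$ is an integer,
  so the copy of $\RR^2$ through this vertex meets $\inte P'$ in $\inte K$ or not
  at all.  Every line parallel to the teeth meets $\inte K$ in an interval or not
  at all.  Therefore one of the two rays from our vertex parallel to the teeth
  reaches $\partial Q$ without entering $\inte P'$, and it does so within
  distance $C\Lambda$.
\end{proof}

\section{The proof of the main theorem} \label{S:proof}

We now compare maps $\Sigma \to S^n$ with solutions of $Ax=0$.

\begin{prop} \label{prop:gap}
  There is an $\epsi>0$, depending only on $n$, such that:
  \begin{enumerate}[(a)]
  \item If $Ax=0$ has an integer solution with $\|x\|_\infty \leq 1$ and $x_0=1$,
    then $L_1(\Sigma) \leq C/(R\Lambda)$.
  \item If $f:\Sigma \to S^n$ has $\Lip f \leq \epsi/\Lambda$, then $Ax=0$ has an
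    integer solution with $\|x\|_\infty \leq R^n$ and $x_0=\deg f$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Fix a small cube $B' \subset \inte B$ on which $0<y_1<1$.  There are no bridges
  over $B'$, so
  \begin{equation} \label{eq:product}
    \pi^{-1}(B')=\partial K \times B', \quad\text{and on this set}\quad
    (\psi,\pi)=\gamma \times \id.
  \end{equation}

  (a) Fix a Lipschitz map $[0,1]^n \to S^n$ which sends the boundary to a
  basepoint and the interior homeomorphically onto the rest of the sphere.  It
  induces a map $\kappa:(\RR/\ZZ) \times [0,1]^{n-1} \to S^n$.  With $\phi$ as in
  Lemma \ref{lem:complex}(b), define
  $$f(q)=\kappa\bigl(\phi(\psi(q)),\,\pi(q)/H\bigr) \qquad (q \in M),$$
  and send the rest of $\Sigma$ to the basepoint.  This map is continuous because
  $\pi$ sends the frontier of $M$ to $\partial B$.  It is
  $C/(R\Lambda)$-Lipschitz on each cube, and hence on $\Sigma$.  Computing its
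  degree over the open set $\kappa((0,1) \times \inte(B'/H))$ by means of
  \eqref{eq:product}, we get the winding number of $\phi \circ \gamma$ up to
  sign.  So after a reflection if necessary, $f$ has degree $1$.

  (b) For each vertex $v$ of $Y$, choose $i$ with $v_i=v$ and let
  $f_v=f \circ \sigma_i$.  This is an $(\epsi/\Lambda)$-Lipschitz map from $B$ to
  $S^n \subset \RR^{n+1}$.  Regard $Y$ as a subcomplex of the simplex $\Delta$
  spanned by all its vertices, and define
  $$G:\Delta \times B \to \RR^{n+1}, \qquad
  G\Bigl(\sum_v t_v v,\,b\Bigr)=\sum_v t_vf_v(b).$$
  Let
  $$X=(Y \times B) \cup (\Delta \times \partial B).$$
  At a point of $X$, the unit vectors $f_v(b)$ with $t_v>0$ are within $C\epsi$
  of each other, by parts (a) and (c) of Lemma \ref{lem:close}.  So for small
  $\epsi$ we have $|G|>1/2$ on $X$, and we get a map $\bar G=G/|G|:X \to S^n$.

  Since $\Delta$ is convex, $\psi$ extends to a continuous map
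  $\Sigma \to \Delta$.  Outside $M$ the map $\pi$ takes values in $\partial B$,
  so $p=(\psi,\pi)$ maps $\Sigma$ to $X$.  By Lemma \ref{lem:close}, every vector
  $f_v(\pi(q))$ which has positive weight in $G(p(q))$ is within $C\epsi$ of
  $f(q)$: use parts (b) and (a) if $q \in M$, and part (c) if not.  So for small
  $\epsi$, the segment from $f(q)$ to $G(p(q))$ misses the origin, and
  $f$ is homotopic to $\bar G \circ p$.

  The space $\Delta \times \partial B \simeq S^{n-2}$ has no homology in degrees
  $n$ and $n-1$.  Hence, with integer coefficients,
  $$H_n(X) \cong H_n(X,\Delta \times \partial B)
  \cong H_n(Y \times B,Y \times \partial B) \cong H_1(Y).$$
  By excision, this isomorphism can be computed over $B'$.  That is, a closed
  oriented $n$-manifold mapping to $X$, whose part over $B'$ is the product of a
  loop in $Y$ with $B'$, corresponds up to sign to the class of that loop.  In
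  particular, $p_*[\Sigma]$ corresponds to $\pm[\gamma]$ by \eqref{eq:product}.
  So $\bar G_*$, with a suitable sign, is a homomorphism $\chi:H_1(Y) \to \ZZ$
  with $\chi[\gamma]=\deg f$.  Set $x_j=\chi[\alpha_j]$.  By Lemma
  \ref{lem:complex}(a), $Ax=0$ and $x_0=\deg f$.

  It remains to bound $x_j$.  The $R$-gon $\alpha_j$ bounds a disk
  $D \subset \Delta$, a fan of $R-2$ triangles.  The sphere
  $\partial(D \times B)$ lies in $X$ and corresponds to $\pm[\alpha_j]$, so
  $\bar G$ has degree $\pm x_j$ on it.  Since $|G|>1/2$ on this sphere, the map
  $G:D \times B \to \RR^{n+1}$ covers every point of the ball of radius $1/2$
  with degree $\pm x_j$.  Parametrize each triangle of $D$ by two barycentric
  coordinates.  The partial derivatives of $G$ have norm at most $2$ in these two
  directions, and at most $\epsi/\Lambda$ in the $n-1$ directions of $B$.  The
  area formula gives
  $$|x_j| \leq C\int_{D \times B}|\det dG|
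  \leq CR\,(\epsi/\Lambda)^{n-1}H^{n-1}=C\epsi^{n-1}R^n,$$
  which is at most $R^n$ for small $\epsi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:poly}]
  Take a $3$CNF formula of large length $S$, and let $\Gamma$, $r$ and $\Theta$
  be as in Theorem \ref{thm:svp}.  Choose an integer $R$ with
  $\Theta^{1/n}/4 \leq R \leq \Theta^{1/n}/2$, so that $R \geq 5$ and
  $2R^n \leq \Theta$.  Apply Lemma \ref{lem:equations} with $g=R^n$, and build
  $Y$ and $\Sigma$ from the resulting system.  All of this takes polynomial time,
  so $N=\vol\Sigma \leq S^C$.  By Lemma \ref{lem:sphere}, $\Sigma$ has the
  required topology.  By Lemma \ref{lem:equations} and Proposition
  \ref{prop:gap},
  \begin{align*}
    L_{\neq 0}(\Sigma) \leq L_1(\Sigma) &\leq C/(R\Lambda)
    &&\text{if the formula is satisfiable,}\\
    L_1(\Sigma) \geq L_{\neq 0}(\Sigma) &\geq \epsi/\Lambda
    &&\text{if it is not.}
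  \end{align*}
  The number $\Lambda$ is known from the construction, and the two thresholds
  differ by a factor of at least $\Theta^{1/n}/C$.  So an approximation of either
  invariant within a factor of $\Theta^{1/(3n)}$ decides satisfiability.  Since
  $N \leq S^C$, for a small enough $c=c(n)>0$ this factor is at least
  $N^{c/\log\log N}$ with Dinur's value of $\Theta$, and at least $N^c$ with the
  value of Hair and Sahai.
\end{proof}

\end{document}
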